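\documentclass{amsproc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Half}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ot}{\widetilde{O}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{algorithm}[equation]{Algorithm}
\newenvironment{steps}{\begin{enumerate}[label={\bf Step \arabic*.},leftmargin=*]}{\end{enumerate}}

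\title[Isogeny classes of abelian surfaces in polynomial time]{Computing isogeny classes of principally polarized abelian surfaces over the rationals in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the principally polarized (p.p.) abelian surfaces over $\Q$ isogenous to a given one can be listed in deterministic polynomial time, with no hypothesis on the endomorphism ring. If the geometric endomorphism ring is $\Z$ and the input has size $h$, the time is $\Ot(h^3)$ in the worst case and $h^{1+o(1)}$ on average. For such a surface, the rational isogenies of the two fundamental types attached to a prime $\ell$ are found and certified in time $\Ot(\ell h)$. The previous bounds were cubic or quartic in $\ell$.
\end{abstract}

\maketitle

\section{Introduction}

Faltings \cite{Fal} proved that only finitely many abelian varieties over $\Q$ are isogenous to a given one. For elliptic curves, Mazur's theorem \cite{Maz} reduces the task of listing them to a fixed set of prime degrees. No such theorem is available for surfaces.

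Let $A$ be a principally polarized (p.p.) abelian surface over $\Q$. Its \emph{isogeny class} is the set of isomorphism classes of p.p.~abelian surfaces over $\Q$ that are $\Q$-isogenous to $A$. Van Bommel, Chidambaram, Costa and Kieffer \cite{BCCK} gave a practical algorithm to compute this set when $A$ is \emph{typical}, meaning that $\End(A_{\Qbar})=\Z$. In that case the class is connected by \emph{1-step} and \emph{2-step} $\ell$-isogenies, of degrees $\ell^2$ and $\ell^4$, for varying primes $\ell$. For a surface of height $h$ and one prime $\ell$, they find these isogenies in
\[
\Ot\bigl((n+1)\ell^3h\bigr)\quad\text{and}\quad\Ot\bigl((n+1)\ell^4h\bigr)
\]
bit operations respectively, where $n$ counts the candidates surviving a numerical filter \cite[Cor.~4.19]{BCCK}. They give no bound for the whole algorithm. It uses the conductor, the bad primes and a rational point on a conic, and the known ways to obtain these involve factoring. The estimates of Masser and W\"ustholz \cite{MW1} make isogeny problems decidable for arbitrary endomorphism rings; see \cite{AL} for finite-time algorithms of this kind.

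By an \emph{equation} for $A$ we mean either a genus~2 curve $y^2=f(x)$ with $f\in\Z[x]$ and Jacobian $A$, or an elliptic curve $y^2=x^3+ax+b$ with $a,b\in\Z[t]/(t^2-D)$, $D\ne0$, and Weil restriction $A$. Every p.p.~abelian surface over $\Q$ has one. It has \emph{size} $h\geq2$ if its integer coefficients are at most $2^h$ in absolute value. All our algorithms are deterministic, time is counted in bit operations, and $\Ot(N)$ means $N(\log N)^{O(1)}$.

\begin{thm}\label{thm:main}
Given an equation of size $h$ for any p.p.~abelian surface $A$ over $\Q$, one can compute an equation for each member of its isogeny class in time $h^{O(1)}$. For typical $A$, there is an algorithm for this task whose running time is
\begin{enumerate}
\item $\Ot(h^3)$ unconditionally;
\item $\Ot(h^{15/7})$ under the generalized Riemann hypothesis (GRH);
\item $h^{1+o(1)}$ unconditionally, on average over all $f$ of size $h$ with typical Jacobian.
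\end{enumerate}
\end{thm}

The exponent in (3) is optimal, and correctness never depends on GRH. For a single prime, we improve \cite[Cor.~4.19]{BCCK} as follows.

\begin{thm}\label{thm:step}
Given a prime $\ell$ and $h$-bit modular invariants of a typical $A$, one can list the rational 1-step and 2-step $\ell$-isogenies with domain $A$, with invariants of their targets, in time $\Ot(\ell h)$. Given an equation of size $h$, one obtains equations for the targets in the same time.
\end{thm}

Three obstacles have to be overcome.
\begin{enumerate}
\item The invariants of a quotient of $A$ can have degree about $\ell^3$ or $\ell^4$. Proving them rational by Liouville's inequality requires a precision proportional to this degree.
\item The relevant primes $\ell$, and the size of the class, must be controlled in terms of $h$ alone.
\item Equations, including the correct twists, must be found without factoring.
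\end{enumerate}

We treat the first point in Section~\ref{sec:cert}. We embed the candidate isogeny in an endomorphism of an abelian variety of dimension $32$, and split this endomorphism into a short cycle of isogenies of bounded degree. This construction is due to Robert \cite{Rob}, who builds on Kani's lemma \cite{Kan} and Zarhin's trick to evaluate isogenies over finite fields. We use it over $\C$ to prove rationality. If every vertex of the cycle is close to a point of small height, then these points form an exact cycle, and this forces the candidate itself to have small degree and height. Each candidate is thus decided in time $\Ot(h)$. As for elliptic curves \cite[\S3.8]{Cre}, only real subgroups need be tried, and there are $O(\ell)$ of them.

The second point is the subject of Section~\ref{sec:bounds}. The method of Gaudron and R\'emond \cite{GR1,GR2} gives $\ell=O(h^2)$. We sharpen this by local arguments at $2$ and at $\ell$.

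\begin{thm}\label{thm:bounds}
Let $A$ be typical, with stable Faltings height $h_F(A)$, and let $h=\max\{2,h_F(A)\}$. The primes $\ell$ such that $A$ has a rational 1-step or 2-step $\ell$-isogeny satisfy $\ell=O(h)$, with at most one exception. An exception is a prime of non-semistable reduction and is $O(h^{8/7})$. The isogeny class of $A$ has $O_\varepsilon(h^{2/3+\varepsilon})$ elements.
\end{thm}

For the third point, Section~\ref{sec:eq} uses vector-valued modular forms, as suggested in \cite[Rem.~5.3]{BCCK}. We assemble the algorithms in Section~\ref{sec:class}. Our implied constants are very large, and we make no claim of practicality.

\section{Lattices and period matrices}

Throughout, $h\ge2$ satisfies $h_F(A)=O(h)$. We write $A(\C)=\C^2/\Lambda$, and $E$ for the Riemann form on $\Lambda$. The letter $C$ denotes a sufficiently large constant.

\subsection{Heights}\label{sub:heights}

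Fix $g$. Let $\Theta(\tau)$ be the projective point formed by the $4^g$ theta constants $\theta_{a,b}(0,\tau)$ with half-integral characteristics. The map $\Theta$ identifies $\Gamma(4,8)\backslash\Half_g$ with a smooth locally closed subvariety $\A$ of projective space, defined over a number field, and $\Half_g\to\A(\C)$ is a covering. The group $\Sp(2g,\Z)$ permutes the coordinates up to eighth roots of unity \cite[Ch.~V]{Igu}. We have $\max|\theta_{a,b}(0,\tau)|\ge1$: by the duplication formula this maximum does not increase when $\tau$ is doubled, and it tends to $1$.

Let $X$ be a $g$-dimensional abelian variety over a number field of bounded degree. We use the following results.
\begin{enumerate}[label=(H\arabic*)]
\item An isogeny of degree $N$ changes $h_F$ by at most $\frac12\log N$ \cite[\S2.3]{GR1}.
\item If $X$ is p.p.~with period matrix $\tau$, then $\max\{1,h_F(X)\}$ and the maximum of $1$ and the Weil height of $\Theta(\tau)$ agree up to factors depending only on $g$ \cite[Cor.~1.3]{Paz}.
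\item If $X$ is p.p., each nonzero period $w$ satisfies $\|w\|^{-2}\ll\max\{1,h_F(X)\}$ \cite[Thm.~1.1]{GR1}.
\item If $\mathcal L$ is a polarization and $w$ is a period tangent to no proper abelian subvariety of $X_\C$, then \cite[Thm.~1.3]{GR1}
\[
(\deg_{\mathcal L}X)^{1/g}\ll\|w\|_{\mathcal L}^2\max\{1,h_F(X),\log\|w\|_{\mathcal L}^2\}.
\]
\end{enumerate}
The first two need no bound on the degree of the field. By (H2) and Thomae's formula, inputs of size $h$ do satisfy $h_F(A)=O(h)$.

\subsection{Isogenies as lattices}\label{sub:lattices}

We assume that $A$ is typical, except in Section~\ref{sec:eq} and \S\ref{sub:general}. A lattice $L\subset\Lambda\otimes\Q$ is \emph{principal} if $mE$ is unimodular on $L$ for some rational $m>0$. We consider such lattices up to homothety, and normalize them so that $\Lambda\subset L$ and $\Lambda\not\subset nL$ for $n>1$. Then the \emph{multiplier} $m$ is an integer, and $L/\Lambda$ has elementary divisors $(1,d,m/d,m)$. The 1-step and 2-step $\ell$-isogenies correspond to the types $(1,1,\ell,\ell)$ and $(1,\ell,\ell,\ell^2)$.

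We call $L$ \emph{stable} if $L/\Lambda\subset A(\Qbar)$ is Galois-stable. The isogeny class is in bijection with the set $S$ of stable principal lattices. Non-homothetic lattices give non-isomorphic complex tori, so $L$ is stable if and only if the moduli point of $\C^2/L$ is rational. Taking primary parts gives $S=\prod_\ell S_\ell$, where $S_\ell$ consists of the lattices whose multiplier is a power of $\ell$. Each $S_\ell$ is connected by rational 1-step and 2-step $\ell$-isogenies \cite[Prop.~2.3]{BCCK}.

Let $\iota$ be the involution of $\Lambda$ induced by complex conjugation. It preserves every stable lattice.

\begin{lem}\label{lem:real}
For odd $\ell$, the involution $\iota$ preserves $\ell+3$ lattices of 1-step type and $2\ell+2$ lattices of 2-step type.
\end{lem}

\begin{proof}
Work over $\Z_\ell$. Since $\iota$ changes the sign of $E$, its eigenlattices $\Lambda^\pm$ are isotropic of rank $2$ and dual to each other. If $\iota L=L$, then $L=L^+\oplus L^-$, where $L^-$ is the dual of $L^+$ for $mE$. In the 1-step case, $L^+$ is any lattice between $\Lambda^+$ and $\ell^{-1}\Lambda^+$. In the 2-step case, $L^+/\Lambda^+$ has type $(1,\ell)$ or $(\ell,\ell^2)$, and each type occurs $\ell+1$ times.
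\end{proof}

\subsection{Numerical tools}\label{sub:tools}

We call $\tau\in\Half_g$ \emph{reduced} if $\operatorname{Im}\tau=U^t\operatorname{Diag}(y_i)U$ with $U$ upper triangular unipotent, $y_1\ge\frac12$ and $y_{i+1}\ge y_i/2$, and if the entries of $U$ and $\operatorname{Re}\tau$ lie in $[-1,1]$. Fix a symplectic basis of $\Lambda$ with reduced period matrix. Its entries are $O(h)$ by (H3), and it can be computed to $P\ge h$ bits in time $\Ot(P)$ by a theorem of Kieffer; see \cite[Thm.~4.17]{BCCK}.

All other polarized lattices below are described, in terms of this basis, by rational matrices of fixed dimension with numerators and denominators $h^{O(1)}$. Siegel's algorithm finds reduced bases for them in time $(\log h)^{O(1)}$, since each round multiplies $\det\operatorname{Im}\tau$ by at least a fixed factor greater than $1$. The resulting matrices again have entries $h^{O(1)}$. Lattice reduction in fixed dimension \cite{NSV} and complex root finding in fixed degree \cite{Pan} take quasi-linear time.

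The next algorithm is due to Elkies and Kieffer \cite{EK}. We include a proof of the deterministic form that we need.

\begin{lem}\label{lem:theta}
Fix $g$. If $\tau$ is reduced, has entries $P^{O(1)}$, and is known to $O(P)$ bits, then the $\theta_{a,b}(z,\tau)$ and their gradients at $z=0$ can be computed to $P$ bits in time $\Ot(P)$.
\end{lem}

\begin{proof}
Using shifts and finite differences, it suffices to evaluate $\theta_{a,0}(z,\tau)$ for real $z$. Let $T_{a,k}(u)$ be $\theta_{a,0}(2^ku,2^k\tau)$ divided by the modulus of its largest Fourier coefficient. Regrouping the terms of a product gives
\[
T_{a,k}(u)T_{a,k}(v)=\sum_{a'}c_{a,a',k}\,T_{a',k+1}\bigl(\tfrac{u+v}2\bigr)T_{a+a',k+1}\bigl(\tfrac{u-v}2\bigr),\qquad 0<c_{a,a',k}\le1.
\]
For $n\in a+\Z^g$, changing the first $j$ coordinates lowers $n^t(\operatorname{Im}\tau)n$ by at least $y_j(Un)_j^2-\frac14\sum_{i\le j}y_i$. Hence the coefficient of index $n$ in $T_{a,k}$ has modulus at most $\min\{1,\exp(2^k(C-|n|^2/C))\}$. At level $k=\lceil\log_2P\rceil$, boundedly many terms give $O(P)$ bits. At every level, direct summation gives $O(\log P)$ bits in time $(\log P)^{O(1)}$.

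Suppose that $t\in\R^g$ satisfies $|T_{a,k}(w+jt)|\ge P^{-O(1)}$ for $w\in\{0,z\}$, $j\in\{1,2\}$, all $a$ and all these levels $k$. We then descend to level $0$. The values at $w+t$ and $w+2t$ are square roots, whose signs are fixed by direct summation. The value at $w$ comes from $(u,v)=(w+2t,w)$ by a division. Only $O(\log^2P)$ bits are lost.

It remains to find $t$. The functions $x\mapsto T_{a,k}(w+2^{-k}x)$ lie in a compact family of nonzero entire functions, so their Taylor polynomials of some fixed degree $e$ have norm $\gg1$. Put $t=P^{-M}y$ with $y\in[0,1]^g$, and $\delta=j2^kP^{-M}$. Then $T_{a,k}(w+jt)=Q(y)+O(\delta^{e+1})$, where $\deg Q\le e$ and $\|Q\|\gg\delta^e$. The product of all the $Q$ has degree at most $N=O(\log P)$. Gelfond's inequality and Lagrange interpolation give $y\in\{0,\frac1N,\dots,1\}^g$ with $|Q(y)|\ge 2^{-O(N)}\|Q\|$ for every $Q$. If $M$ is a large constant, this $y$ works, and we find a suitable one by trying the whole grid.
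\end{proof}

\section{Bounds on rational isogenies}\label{sec:bounds}

\subsection{The order generated by the Galois action}

For a number field $k\subset\C$, let $R_k\subset\End(\Lambda)$ be the order whose $\ell$-adic completions are spanned by the images of $\operatorname{Gal}(\Qbar/k)$. Its index $I_k$ is finite by Serre's open image theorem. Put $I=I_\Q$. The following estimate and the idea of its proof come from \cite{GR2}.

\begin{prop}\label{prop:index}
If $k$ has bounded degree, then $I_k=O(h^8)$.
\end{prop}

\begin{proof}
Let $e_1,\dots,e_4$ be a Minkowski-reduced basis of $\Lambda$, so that $\prod\|e_i\|\asymp1$. By (H3), $t=\max\|e_i\|^2$ is $h^{O(1)}$. Evaluation at this basis identifies $R_k$ with a Galois-stable sublattice of $\Lambda^4$. This defines an isogeny $B\to A^4$ over $k$ of degree $I_k$, and $1\in R_k$ becomes the period $w=(e_1,\dots,e_4)$ of $B$. As $A$ is typical and the $e_i$ are independent over $\Z$, this period is tangent to no proper abelian subvariety.

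Polarize the $i$-th factor of $A^4$ by $n_iE$, where $n_i=\lceil t/\|e_i\|^2\rceil$, and pull back to $B$. Then $\|w\|^2\le8t$ and $\deg B\gg I_k\prod n_i^2\gg I_kt^8$. By (H1) and (H4), $I_k^{1/8}\ll h+\log I_k$.
\end{proof}

If $L\in S$ has type $(1,d,m/d,m)$, then $R_\Q$ lies in $\End(\Lambda)\cap\End(L)$, which has index $m^4/d^2$ in $\End(\Lambda)$. Since $d^2\mid m$, we obtain
\begin{equation}\label{eq:mult}
m^3\mid I,\qquad m\le Ch^{8/3}.
\end{equation}
In particular, all members of the class have Faltings height $O(h)$. For the two fundamental types, this index is $\ell^4$ and $\ell^6$ respectively.

\subsection{Bounding the primes}\label{sub:primes}

Let $\ell_0$ be a large absolute constant. Let $\varphi\colon A\to A'$ be a rational 1-step or 2-step $\ell$-isogeny with $\ell>\ell_0$ and kernel $K=L/\Lambda$. Put $W=K$ in the first case and $W=\ell K$ in the second. Let $d\in\{2,1\}$ be the dimension of $W\subset A[\ell]$, let $\psi$ be its determinant character, and let $\chi_\ell$ be the mod-$\ell$ cyclotomic character.

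We recall the standard description of $\psi$; compare \cite{LV}. An element of inertia at $q$ acts on $T_r(A)$, for $r\ne q$, with a characteristic polynomial in $\Z[x]$ that is independent of $r$ and whose roots are roots of unity \cite[Exp.~IX, \S4]{SGA}. Their orders divide $120$. Hence $A$ is semistable over $F=\Q_\ell^{\mathrm{ur}}(\ell^{1/120})$, and the composition factors of $A[\ell]$ over $F$ extend to finite flat group schemes. Let $\xi$ be the fundamental character of level $1$ of $F$, so that $\chi_\ell=\xi^{120}$ over $F$. By \cite[Cor.~3.4.4]{Ray}, we have $\psi=\xi^\kappa$ over $F$ with $0\le\kappa\le120d$. On inertia at $\ell$ we can write $\psi=\chi_\ell^j$, and then $120j\equiv\kappa\pmod{\ell-1}$. Thus $\psi^{120}\chi_\ell^{-\kappa}$ is unramified at every prime, and
\begin{equation}\label{eq:char}
\psi^{120}=\chi_\ell^{\kappa}.
\end{equation}

Call a prime $q>\ell_0$ \emph{exceptional} if $\nu^{q-1}$ fixes no nonzero point of $A[3]$, where $\nu$ generates tame inertia at $q$. The reduction at such a prime is not semistable.

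\begin{prop}\label{prop:primes}
If $d=2$ or $\kappa\ne60d$, then $\ell=O(h)$. If $d=1$ and $\kappa=60$, then $\ell=O(h^{8/7})$, and $\ell$ is the unique exceptional prime.
\end{prop}

\begin{proof}
\emph{The case $\kappa\neq60d$.} Work at a place above $2$ of $\Q(A[12])$, with residue field of size $q=O(1)$. The reduction is semistable, with a split torus of rank $t\le2$. A Frobenius element has eigenvalues $1$ and $q$, each $t$ times, and its other eigenvalues are Weil numbers of modulus $\sqrt q$. All of these belong to a fixed finite set. As $\ell>\ell_0$, Frobenius splits $T_\ell(A)$ as $T_0\oplus T_1\oplus T_2$, with eigenvalues of modulus $q^{i/2}$ on $T_i$. It splits $T_\ell(A')$, $K$ and $W$ in the same way.

By \eqref{eq:char}, the product $\beta$ of the eigenvalues occurring in $W$ satisfies $\beta^{120}\equiv q^\kappa$ modulo a prime above $\ell$. For $\ell>\ell_0$ this is an equality, so $\kappa=60(d+\dim W_2-\dim W_0)$. Therefore $\dim W_0\ne\dim W_2$. In the 2-step case, $K$ has a filtration with quotients $W$, $W^\perp/W$ and $W$, and the middle one is self-dual. In both cases we get $\#K_0\neq\#K_2$, so $t\ge1$. If $t=2$, then $\#K_0\cdot\#K_2=\#K$ is a square. Hence these two orders always differ by a factor at least $\ell^t$.

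Monodromy gives an injection $T_0\to T_2$ whose cokernel is the $\ell$-part of the component group $\Phi$ of the N\'eron model \cite[Exp.~IX, Thm.~11.5]{SGA}. It commutes with $\varphi$, so
\[
\#\Phi'_\ell\cdot\#K_0=\#\Phi_\ell\cdot\#K_2 .
\]
Thus one of $A,A'$ has at least $\ell^t$ components. This surface is the Jacobian of a genus~2 curve. Let $\delta$ be the number of nodes in the special fiber of its minimal regular model. The number of components of the N\'eron model is the number of spanning trees of the dual graph, which is at most $\delta^t$. So $\ell\le\delta$. The cusp form $\chi_{10}$ has divisor $\delta_0+2\delta_1$ on the stack of stable curves of genus~2 and has bounded Petersson norm. Computing the Faltings height with this section \cite{Uen} gives $\delta=O(h)$.

\emph{The case $d=2$, $\kappa=120$.} By \eqref{eq:char}, we have $\psi=\chi_\ell$ over a field $k$ of degree at most $120$. Over $k$,
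\[
A[\ell]/W\simeq W^\vee\otimes\chi_\ell\simeq W.
\]
In a suitable basis, $R_k$ therefore reduces modulo $\ell$ to block triangular matrices with equal diagonal blocks. Hence $\ell^8\le I_k$, and Proposition~\ref{prop:index} applies.

\emph{The case $d=1$, $\kappa=60$.} The surface $B=\C^2/(\Lambda\cap\ell L)$ is defined over $\Q$. It contains $G_1\times G_2$, where $G_1$ and $G_2$ are the images of $\ell L$ and $\Lambda$. These groups have order $\ell$, with characters $\psi$ and $\chi_\ell/\psi$. The two characters agree over a field $k$ of bounded degree. So $R_k$ lies in the subring of $\End(\Lambda)\cap\End(L)$ that acts by the same scalar on $G_1$ and $G_2$. This subring has index $\ell^7$ in $\End(\Lambda)$, whence $\ell=O(h^{8/7})$.

Over $F$ both characters equal $\xi^{60}\neq1$, so both groups lie in the finite part of the $\ell$-torsion of the semi-abelian model $\mathcal B$ of $B$. Since $120<\ell-1$, the closure of $G_1\times G_2$ is the product of the two closures \cite[Thm.~3.3.3]{Ray}. Each of these has an Oort--Tate equation $x^\ell=ax$ with $v_F(a)=60$, and special fiber $\alpha_\ell$. A torus contains no $\alpha_\ell$ and an elliptic curve contains no $\alpha_\ell^2$. Hence the special fiber $\mathcal B_0$ is an abelian surface, and the two parameters $x$ give a basis of its cotangent space.

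The generator $\nu$ of $\operatorname{Gal}(F/\Q_\ell^{\mathrm{ur}})$ acts semilinearly on each closure and commutes with the action of $\mathbb F_\ell^\times$. So $\nu x=ux$ for a unit $u$, and the equation gives $u^{\ell-1}=\nu(a)/a\equiv-1$ modulo the maximal ideal. Thus $-\nu^{\ell-1}$ is an automorphism of $\mathcal B_0$ of order prime to $\ell$ which is trivial on the cotangent space. It is the identity. Hence $\nu^{\ell-1}=-1$ on $B[3]\simeq A[3]$, and $\ell$ is exceptional.

Finally, suppose that $q\ne\ell$ is also exceptional, with tame generator $\nu$. The integer $\det(\nu^{q-1}-1)$ is nonzero modulo $3$ and at most $16$ in absolute value. So $\nu^{q-1}$ fixes no nonzero point of $A[\ell]$. But $\psi$ is tame at $q$, so $\psi(\nu)^{q-1}=1$ by local class field theory. This is a contradiction.
\end{proof}

\subsection{Bounding the size of the class}

Fix any prime $\ell$, work over $\Z_\ell$, and put $v=v_\ell(I)$. Let $V^\pm$ be the eigenspaces of $\iota$ in $V=\Lambda\otimes\Q_\ell$. Each $L\in S_\ell$ defines a vertex $[L^+]$ of the Bruhat--Tits tree of $V^+$, where $L^+=L\cap V^+$. Let $Z$ be the set of these vertices. Any three vertices span a \emph{tripod}: three paths, possibly of length zero, leaving a common center in different directions.

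\begin{lem}\label{lem:tree}
If three vertices of $Z$ span a tripod with legs of lengths $n_1,n_2,n_3$, then $\ell^{4(n_1+n_2+n_3)}\ll\ell^v$. There is an integer $n\geq0$ such that
\[
\ell^{12n}\ll\ell^v\qquad\text{and}\qquad\#S_\ell\ll(1+v)^2\ell^n.
\]
\end{lem}

\begin{proof}
Identify $V^-$ with $V^+$ using $E$ and a determinant form on $V^+$. The lattice $\frac{1-\iota}2L$ is dual to $L^+$ for $mE$, so it becomes $\ell^tL^+$ for an integer $t$. Put $\widetilde L=L^+\oplus\ell^tL^+$. Then $2L\subset\widetilde L\subset\frac12L$, and so $4R_\Q\subset\End(\widetilde L)$. Maximal orders of $\End(V)$ are self-dual for the trace form; give them volume $1$. By duality, the sum of all the orders $\End(\widetilde L)$ has volume $O(\ell^v)$. Note that
\[
\End(\widetilde L)=\begin{pmatrix}\mathcal O&\ell^{-t}\mathcal O\\ \ell^{t}\mathcal O&\mathcal O\end{pmatrix},\qquad\mathcal O=\End(L^+).
\]

Let $M$ be a lattice representing the center of the tripod. Up to homothety, $L_i^+=M+\ell^{-n_i}\Z_\ell e_i$, with $e_1,e_2,e_3\in M$ pairwise independent modulo $\ell$. Define $N_i=\det(e_i,\cdot)e_i$, using a determinant form that is unimodular on $M$. Then $1,N_1,N_2,N_3$ span a sublattice of index at most $2$ in $\End(M)$, and $\ell^{-n_i}N_i\in\mathcal O_i$. Each diagonal block of the sum contains $1$ and the $\ell^{-n_i}N_i$. The off-diagonal blocks contain $\ell^{\pm t_1}$ and the $\ell^{\pm t_i-n_i}N_i$. The $t_i$ cancel when we multiply the four volumes, which proves the first claim.

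Similarly, two lattices above the same vertex satisfy $\ell^{4|t-t'|}\ll\ell^v$. So the fibers of $S_\ell\to Z$ have size $O(1+v)$. Choose a longest path between vertices of $Z$; by the first claim its length is $O(1+v)$. Let $n$ be the largest distance from a vertex of $Z$ to this path. That vertex and the two ends span a tripod with all legs of length at least $n$. There are $O((1+v)\ell^n)$ vertices within distance $n$ of the path.
\end{proof}

If $\ell\nmid I$, then $\#S_\ell=1$. Multiplying over the other primes gives $\#S\ll_\varepsilon I^{1/12+\varepsilon}$. With Propositions~\ref{prop:index} and~\ref{prop:primes}, this proves Theorem~\ref{thm:bounds}.

\section{Certification}\label{sec:cert}

\subsection{Period matrices of small height}

Call $\tau\in\Half_g$ a \emph{$(d,H)$-point} if $\Theta(\tau)$ is algebraic, of degree at most $d$ and logarithmic height at most $H$, where $H\ge2$. Let $\dist$ be the $\Sp(2g,\R)$-invariant distance on $\Half_g$. In this subsection $g$ and $d$ are fixed, and constants may depend on them.

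\begin{lem}\label{lem:gap}
\leavevmode
\begin{enumerate}
\item Let $y\in\A$ have degree at most $d$ and height at most $H$. If $\Theta(\tau)$ is at projective distance $\epsilon\le e^{-CH}$ from $y$, then $y=\Theta(\sigma)$ for some $\sigma$ with $\dist(\sigma,\tau)\le e^{CH}\epsilon$.
\item A $(d,H)$-point $\sigma$ and a $(d',H)$-point $\sigma'\neq\sigma$ satisfy $\dist(\sigma,\sigma')\ge e^{-Cd'H}$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix generators for the ideals of the closure $\overline\A$ and of its boundary, and scale the largest coordinate of $y$ to $1$. Some Jacobian minor of size $\operatorname{codim}\A$ and some boundary equation are nonzero at $y$. By Liouville's inequality both are at least $e^{-O(H)}$. By the quantitative implicit function theorem, in a box around $y$ with sides $e^{-O(H)}$, the equations in this minor define the graph of a holomorphic map on a ball, and this graph avoids the boundary. The graph agrees with $\A$ near $y$, so it lies in $\A$ by analytic continuation. We obtain a chart of $\A$ by a ball of radius $e^{-O(H)}$ that contains all points of $\A$ in the box.

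For (1), lift this chart to $\Half_g$ so that $\Theta(\tau)$ lifts to $\tau$. Since $\Half_g$ is isomorphic to a bounded homogeneous domain, the Schwarz lemma gives the bound.

For (2), act by $\Sp(2g,\Z)$ to make $\sigma$ reduced. Its entries are $O(H)$ by (H2) and (H3). Near $\sigma$, the theta constants and their derivatives are bounded, and one theta constant has modulus at least $1$. So $\Theta$ is Lipschitz there for $\dist$, with constant $H^{O(1)}$. If the inequality failed, Liouville's inequality would give $\Theta(\sigma)=\Theta(\sigma')$. The geodesic from $\sigma$ to $\sigma'$ would then map to a loop in the simply connected chart at $\Theta(\sigma)$, forcing $\sigma=\sigma'$.
\end{proof}

\begin{lem}\label{lem:test}
There are constants $d_1,C_1$ with the following property. For each constant $c>0$ there is a test, running in time $\Ot(H)$ on reduced matrices with entries $H^{O(1)}$ known to $O(H)$ bits, which accepts all $(d,H)$-points and accepts only matrices within distance $e^{-cH}$ of a $(d_1,C_1H)$-point.
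\end{lem}

\begin{proof}
Compute $\Theta(\tau)$ by Lemma~\ref{lem:theta}, and divide by a coordinate of approximately maximal modulus. Reject if all boundary equations are smaller than $e^{-CH}$ at this point. For each coordinate $x$, use lattice reduction to look for a nonzero $Q\in\Z[X]$ with
\[
\deg Q\le d,\qquad\|Q\|\le e^{CH},\qquad|Q(x)|\le e^{-c'H}.
\]
Here $c'$ is a large constant, and $C$ is independent of $c'$. Accept if all searches succeed. For a $(d,H)$-point, the minimal polynomials give short enough vectors for this to happen.

Suppose that the test accepts. Each $x$ is within $e^{-c'H/d}$ of a root of its polynomial $Q$. These roots form a point $y$ of bounded degree and height $O(H)$, with bounds independent of $c'$. For large $c'$, the equations of $\overline\A$ vanish at $y$ by Liouville's inequality, while some boundary equation does not. So $y\in\A$, and Lemma~\ref{lem:gap}(1) applies.
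\end{proof}

\subsection{Closing an isogeny into a cycle}

Let $L$ be a principal lattice whose multiplier $m$ is a prime power, and let $\varphi\colon A\to A'=\C^2/L$ be the quotient map. Write $\dagger$ for adjoints with respect to the polarizations. Choose $r\in\{2,3\}$ prime to $m$, and let $n$ be minimal with $r^n>m$. Write $r^n-m$ as a sum of eight squares. Multiplication by the corresponding octonion is a matrix $U\in M_8(\Z)$ with $U^tU=UU^t=r^n-m$. The endomorphism
\[
\Psi=\begin{pmatrix}U&\varphi^\dagger\\-\varphi&U^t\end{pmatrix}\quad\text{of}\quad X=A^8\times A'^8
\]
satisfies $\Psi^\dagger\Psi=r^n$. Its kernel contains $\{(U^tP,\varphi P):P\in A^8[r^n]\}$, and equals this group because both have order $r^{32n}$. So $\ker\Psi$ is free over $\Z/r^n\Z$ and maximal isotropic in $X[r^n]$. The quotients $X_j=X/(\ker\Psi)[r^j]$ are therefore p.p., and $\Psi$ factors as a cycle
\begin{equation}\label{eq:cycle}
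X=X_0\to X_1\to\dots\to X_n\simeq X
\end{equation}
of isogenies with multiplier $r$.

If $L$ is stable, then $A'$ and all the $X_j$ are defined over $\Q$, with Faltings height $O(h)$ by \eqref{eq:mult} and (H1). By (H2), we can fix $d=O(1)$ and $H=O(h)$ such that their period matrices are then $(d,H)$-points.

\begin{algorithm}\label{alg:stable}
\emph{Input:} $A$, and a principal lattice $L$ whose multiplier is a prime power $m\le Ch^{8/3}$.

\noindent\emph{Output:} invariants of $A'$ if $L$ is stable, and \texttt{false} otherwise.
\begin{steps}
\item Compute $U$, and reduced period matrices $\tau',\tau_1,\dots,\tau_{n-1}$ of $A',X_1,\dots,X_{n-1}$.
\item Apply the test of Lemma~\ref{lem:test} to each of them, with $c$ a large constant. If one is rejected, return \texttt{false}.
\item Compute the absolute Igusa invariants of $\tau'$ to $O(h)$ bits. Use continued fractions to look for rational numbers of height $O(h)$ that match them. Return these if they exist, and \texttt{false} otherwise.
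\end{steps}
\end{algorithm}

Here the absolute invariants are the monomials of weight $60$ in Igusa's forms of weights $4,6,10,12$, divided by $\chi_{10}^6$. They determine the moduli point.

\begin{prop}\label{prop:stable}
Algorithm~\ref{alg:stable} is correct and runs in time $\Ot(h)$.
\end{prop}

\begin{proof}
Subtracting four squares greedily from $r^n-m$ leaves $O(m^{1/16})$, and exhaustive search finds four more in time $\Ot(m^{1/8})$. Since $n=O(\log h)$, the running time follows from \S\ref{sub:tools} and Lemma~\ref{lem:test}. A stable lattice passes Step~2.

Suppose conversely that $L$ passes Step~2. We get $(d_1,C_1H)$-points $\sigma'$ and $\sigma_j$ within $e^{-cH}$ of $\tau'$ and $\tau_j$. Let $\tau$ be the period matrix of $A$, and put
\[
\tau_0=\tau_n=\operatorname{Diag}(\tau,\dots,\tau,\tau',\dots,\tau'),\qquad
\sigma_0=\sigma_n=\operatorname{Diag}(\tau,\dots,\tau,\sigma',\dots,\sigma').
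\]
The maps in \eqref{eq:cycle} give integral symplectic similitudes $\gamma_j$ of multiplier $r$ with $\gamma_j\tau_j=\tau_{j+1}$. They are isometries, so
\[
\dist(\gamma_j\sigma_j,\sigma_{j+1})=O(e^{-cH}).
\]
The varieties attached to $\sigma_j$ and $\gamma_j\sigma_j$ are linked by an isogeny of bounded degree. By (H1) and (H2), all the $\sigma_j$ and $\gamma_j\sigma_j$ are $(d_2,C_2H)$-points, with $d_2,C_2$ independent of $c$. For large $c$, Lemma~\ref{lem:gap}(2) gives $\gamma_j\sigma_j=\sigma_{j+1}$ for all $j$.

Hence $\gamma_{n-1}\cdots\gamma_0$ fixes $\sigma_0$. Let $J$ be the complex structure on $\Lambda\otimes\R$, and let $J'$ be the one that $\sigma'$ defines on $L\otimes\R$. We have shown that the action of $\Psi$ on homology commutes with $J^{\oplus8}\oplus J'^{\oplus8}$. The lower left block gives $\varphi J=J'\varphi$. So $J'$ is the complex structure of $A'$, that is, $\sigma'=\tau'$.

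The invariants of $A'$ thus have bounded degree and height $O(h)$. By Liouville's inequality, $O(h)$ bits decide whether they are rational. By \S\ref{sub:lattices}, this holds exactly when $L$ is stable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Up to sign, $\iota$ is determined by the matrix $\gamma\in\Sp(4,\Z)$ such that $\gamma\tau=-\overline\tau$. This matrix is unique up to sign because $A$ is typical. Both $\tau$ and $-\overline\tau$ are reduced, so $\gamma$ lies in a fixed finite set by Siegel's finiteness theorem. Lemma~\ref{lem:gap}(2) identifies it with $O(h)$ bits of precision. Now apply Algorithm~\ref{alg:stable} to the $O(\ell)$ lattices of Lemma~\ref{lem:real}, or to all candidates if $\ell=2$, omitting those that violate the bound in \eqref{eq:mult}. The assertion about equations follows from Lemma~\ref{lem:eq} below.
\end{proof}

\section{Reconstructing equations}\label{sec:eq}

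In this section $A$ is arbitrary and is given by an equation of size $h$. For a Jacobian, let $\omega=(x\,dx/y,dx/y)$. For a Weil restriction, let $\omega=D^{-1}(\eta_1+\eta_2,\sqrt D(\eta_1-\eta_2))$, where $\eta_i=dx/y$ on the two factors. This rational basis of differentials provides our coordinates on $\C^2$.

Over a field of semistable reduction, the N\'eron differentials of $A$ are combinations of $\omega/4$ with algebraic integer coefficients. Indeed, the trace map embeds the differentials of a regular model dominating a Weierstrass model into the sections of the dualizing sheaf of the latter. These sections are spanned by $dx/2y$ and, in genus~2, $x\,dx/2y$.

Let $\varphi\colon A\to A'$ be an isogeny over $\Qbar$ to a p.p.~surface, described by a lattice $L\supset\Lambda$ and a unimodular Riemann form $E'$ on $L$. Let $(\omega_1',\omega_2')$ be the basis that pulls back to $\omega$. We attach \emph{coordinates} to $(L,E')$ as follows.

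If $A'$ is a Jacobian, then $x=\omega_1'/\omega_2'$ and $y=dx/\omega_2'$ give its curve a canonical equation $y^2=f_L(x)$. There are holomorphic Siegel modular forms $\chi_{10}$ and $\chi_{6,8}$ over $\Q$, of weights $\det^{10}$ and $\Sym^6\otimes\det^8$, whose values at $(A',\omega')$ are $\disc(f_L)$ and $\disc(f_L)f_L$ after suitable normalization \cite{CFG}, \cite[\S3]{KPR}. Up to constants, $\chi_{10}$ is the square of the product of the even theta constants, and $\chi_{6,8}$ is that product times the six gradients of the odd theta functions. The coordinates are $\disc(f_L)$ and the coefficients of $\disc(f_L)f_L$.

If $A'=\mathcal E_1\times\mathcal E_2$, choose nonzero differentials $\eta_i'$ on $\mathcal E_i$. For $k=4,6$, the binary form $c_{k,i}=c_k(\mathcal E_i,\eta_i')\,\eta_i'^{\,k}$ on $\C^2$ does not depend on this choice. The coordinates are the coefficients of $\prod_i(T-c_{4,i}(u)-c_{6,i}(v))$.

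In both cases the coordinates are Galois-equivariant and determine $(L,E')$. So they are rational exactly when the kernel of $\varphi$ and the pulled-back polarization are defined over $\Q$. They then give an equation for the quotient over $\Q$. For a Jacobian it is $y^2=f_L(x)$, with denominators cleared by a square. For a product, choose a small $u\in\Z^2$ with $\eta_1'(u)\eta_2'(u)\ne0$. The curves with invariants $c_{4,i}(u),c_{6,i}(u)$ form an elliptic curve over the quadratic algebra attached to the pair of lines $\ker\eta_i'$, and $A'$ is its Weil restriction.

\begin{lem}\label{lem:eq}
Suppose that $\tr(\varphi^\dagger\varphi)\le h^{O(1)}$. After multiplication by a fixed positive integer, the coordinates are algebraic integers of modulus $e^{O(h)}$. They can be computed to $P\ge h$ bits in time $P^{O(1)}$, given the decomposition of $L$ in the product case. If $A$ is typical, the time is $\Ot(P)$; in particular, an equation for each $L\in S$ is obtained by rounding in time $\Ot(h)$.
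\end{lem}

\begin{proof}
Fixed multiples of our modular forms extend to a toroidal compactification over $\Z$ \cite[Ch.~V]{FC}. Their values are therefore integral with respect to the N\'eron differentials of a semistable model of $A'$. These pull back to N\'eron differentials of $A$, which proves integrality.

Write $\Lambda=\Omega(\Z^2+\tau\Z^2)$ with $\tau$ reduced, and suppose that $A$ is a Jacobian. Evaluating $\chi_{6,8}/\chi_{10}$ at $\tau$ gives a sextic $f_\tau$. The matrix $\Omega$ is characterized, up to automorphisms of the curve, by the fact that it carries $f_\tau$ to $f$ under the action of weight $\Sym^6\otimes\det^{-2}$. Liouville's inequality for $\Theta(\tau)$ gives $|\chi_{10}(\tau)|\ge e^{-O(h)}$. So both sextics have coefficients $e^{O(h)}$ and discriminant at least $e^{-O(h)}$, and their roots are $e^{-O(h)}$-separated in $\mathbb P^1$. Their cross-ratios have bounded degree and height $O(h)$, so $O(h)$ bits decide which matchings of the roots come from homographies. A matching gives $\Omega$ up to a scalar, and a square root gives the scalar. Thus $\Omega$ is computed from $\tau$ in time $\Ot(P)$, and $\|\Omega^{\pm1}\|\le e^{O(h)}$. For a Weil restriction, the same holds by comparing $c_4$ and $c_6$ with their values at the periods of each factor.

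If $A$ is not typical, we can still compute $\tau$ in polynomial time by integrating Taylor expansions. The branch points are $e^{-O(h)}$-separated, so each path needs $O(h)$ steps.

Now write $L=\Omega'(\Z^2+\tau'\Z^2)$ with $\tau'$ reduced for $E'$. The eigenvalues of $\varphi^\dagger\varphi$ and their inverses are $h^{O(1)}$, so the change of basis has entries $h^{O(1)}$. Comparing covolumes gives $\|\Omega'^{\pm1}\|\le e^{O(h)}$. Our forms are bounded on reduced matrices and are evaluated by Lemma~\ref{lem:theta}. Transforming their values by $\Omega'$ finishes the proof.
\end{proof}

\section{Computing an isogeny class}\label{sec:class}

\subsection{One prime at a time}

\begin{lem}\label{lem:local}
One can compute $S_\ell$ in time $\Ot\bigl(h\min\{\ell\,\#S_\ell,\ \ell+h\}\bigr)$.
\end{lem}

\begin{proof}
Explore the graph from $\Lambda$. For each lattice found, apply Algorithm~\ref{alg:stable} to those of its $O(\ell)$ neighbors that are preserved by $\iota$ and satisfy the bound in \eqref{eq:mult}. By Lemma~\ref{lem:tree}, the number of calls is
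\[
O(\ell\,\#S_\ell)=O(\ell^{n+1}\log^2h),\qquad\text{where }\ell^n\ll h^{2/3}.
\]
This suffices if $n=0$. It also suffices if $n\geq2$, since then $\ell^{n+1}\le\ell^{3n/2}\ll h$, and if $n=1$ and $\ell\le Ch^{1/2}$.

For $\ell>Ch^{1/2}$ we add one rule. By Lemma~\ref{lem:tree}, all tripods spanned by $Z$ now have total length at most $3$. By the proof of Lemma~\ref{lem:real}, neighbors lie above equal or adjacent vertices, so the vertices found so far form a subtree. While this subtree is a path, it carries $O(\log h)$ lattices. Once it contains a vertex $z$ with three neighbors, all of $Z$ lies within distance $1$ of $z$. We then stop exploring, and test the $O(\ell\log h)$ principal lattices above these vertices that are preserved by $\iota$ and satisfy the bound in \eqref{eq:mult}.
\end{proof}

\subsection{Outline of the algorithm}

We use a variant of Dieulefait's tests \cite{Die} that does not need the conductor. For a prime $p\nmid2\disc(f)$, let $Q_p$ be the Frobenius polynomial, with roots $\alpha_1,p/\alpha_1,\alpha_2,p/\alpha_2$. Put
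\[
D_p=\disc(Q_p)\prod_{\kappa=0}^{240}\prod_\beta(\beta^{120}-p^\kappa).
\]
Here $\beta$ runs through the four roots and the four products of an element of $\{\alpha_1,p/\alpha_1\}$ with an element of $\{\alpha_2,p/\alpha_2\}$. The integer $D_p$ is the value at Frobenius of a fixed nonzero regular function $\mathcal D$ on $\operatorname{GSp}(4)$, and $|D_p|\le p^{O(1)}$. We call $p$ \emph{generic} if $D_p\ne0$. By \eqref{eq:char}, every $\ell>\ell_0$ with $\#S_\ell>1$ divides $pD_p$.

\begin{algorithm}\label{alg:class}
\emph{Input:} an equation of size $h$ for a typical $A$.

\noindent\emph{Output:} equations for the members of its isogeny class.
\begin{steps}
\item Search for the least generic prime $p\le h^3$. If it exists, let $\mathcal P$ consist of the primes $\ell\le Ch^{8/7}$ that divide $pD_p$ or are at most $\ell_0$.
\item Otherwise, let $\mathcal P$ consist of the primes $\ell\le Ch$, together with the least exceptional prime below $Ch^{8/7}$ if there is one.
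\item Compute $S_\ell$ for each $\ell\in\mathcal P$ by Lemma~\ref{lem:local}.
\item Compute an equation for each element of $\prod_{\ell\in\mathcal P}S_\ell$ by Lemma~\ref{lem:eq}.
\end{steps}
\end{algorithm}

By Proposition~\ref{prop:primes}, the set $\mathcal P$ contains every $\ell$ with $\#S_\ell>1$. So the algorithm is correct.

\subsection{Complexity analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main} for typical $A$]
Each $Q_p$ is computed from $f\bmod p$ in time $(\log p)^{O(1)}$ \cite{Pil}. Using remainder trees on dyadic ranges, the search up to $p$ costs $\Ot(p+h)$. Trial division up to $\min\{p|D_p|,Ch^{8/7}\}$ completes Step~1.

For Step~2, an elimination problem of fixed size gives a monic integral polynomial with $O(h)$-bit coefficients that defines the \'etale algebra of $A[3]\setminus\{0\}$. Let $\Delta$ be its discriminant. A prime $\ell>\ell_0$ is exceptional exactly when no ramification index above $\ell$ in this algebra divides $\ell-1$. In particular it divides $\Delta$, and we find the possible $\ell$ by trial division. The Round~2 algorithm \cite[\S6.1]{Coh} computes an $\ell$-maximal order in $O(v_\ell(\Delta))$ steps of cost $\Ot(h)$. The dimensions of the powers of its radical modulo $\ell$ give the set of ramification indices. As $\sum_\ell v_\ell(\Delta)=O(h)$, Step~2 costs $\Ot(h^{15/7})$.

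(1) In Step~3, there are $O(h)$ primes of size $O(h)$ and $O(\log h)$ others, of size $O(h^{8/7})$. So this step costs $\Ot(h^3)$. Step~4 costs $O(h^{5/3+\varepsilon})$ by Theorem~\ref{thm:bounds}.

(2) It suffices to show that GRH gives a generic prime $p=O(h^2)$, since then $\#\mathcal P=O(\log h)$. We use the argument of Faltings and Serre. The $2$-adic Galois image is open in $\operatorname{GSp}(4,\Z_2)$, so $\mathcal D$ does not vanish identically on it. Divide $\mathcal D$ by a power of $2$ so that its values are integral and not all even. Its translates span a $\Z_2$-lattice $M$ of bounded rank. The Galois action on $M/2M$ cuts out a field of bounded degree, unramified outside $2\disc(f)$, and $\mathcal D\bmod2$ factors through its Galois group. Under GRH, each conjugacy class of this group is the Frobenius class of a prime $p\nmid2\disc(f)$ with $p\ll\log^2|2\disc(f)|$ \cite[Thm.~6]{Ser}.

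(3) If $D_p=0$, then $Q_p$ has a repeated root or $(\beta/|\beta|)^{120}=1$ for some $\beta$. These conditions define a closed set of measure zero in $\operatorname{USp}(4)$, and they are invariant under quadratic twists. The normalized Frobenius classes of genus~2 curves over $\mathbb F_p$ equidistribute in $\operatorname{USp}(4)$ as $p\to\infty$ \cite[Thm.~10.8.2]{KS}. So every large $p$ is generic for at least half of the classes $f\bmod p$. By the Chinese remainder theorem, all but a proportion $O(h^{-3})$ of the $f$ of size $h$ have two generic primes $p<p'\le\log^2h$. Almost all $f$ have Galois group the full symmetric group and hence typical Jacobian \cite{Zar}. By (1), the excluded inputs therefore contribute $(\log h)^{O(1)}$ to the average.

For the other inputs, the primes in $\mathcal P$ are $(\log h)^{O(1)}$. By Lemmas~\ref{lem:eq} and~\ref{lem:local}, it remains to show that $\#S=h^{o(1)}$. Let $\ell\ne p$, let $\delta$ be the $\ell$-part of $\disc(Q_p)$, and let $\mathcal O$ be the maximal order of $\Q_\ell[x]/(Q_p)$. The space $\Lambda\otimes\Q_\ell$ is free of rank one over this algebra, acting through Frobenius. For $L\in S_\ell$ we have
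\[
\delta\,\mathcal OL\subset L\subset\mathcal OL,\qquad\mathcal O\Lambda\subset\mathcal OL\subset I^{-1}\mathcal O\Lambda.
\]
Hence $\#S_\ell\le\delta^{16}(1+v_\ell(I))^4$. For $\ell=p$, use $p'$ instead. The divisor bound now gives $\#S\le(pp')^{O(1)}h^{o(1)}$.
\end{proof}

\subsection{Arbitrary endomorphism rings}\label{sub:general}

\begin{proof}[Proof of Theorem~\ref{thm:main} for arbitrary $A$]
First, each $A'$ in the class is the target of a rational isogeny $\varphi\colon A\to A'$ with $\tr(\varphi^\dagger\varphi)\le h^C$. Indeed, some isogeny has degree $h^{O(1)}$ \cite{MW1}, so $h_F(A\times A')=O(h)$. By \cite{MW2}, the geometric endomorphism ring of the p.p.~variety $A\times A'$ has discriminant $h^{O(1)}$ for the Rosati trace form. This form is integral, so by Minkowski's theorem the ring is spanned over $\Q$ by elements of length $h^{O(1)}$. The Galois group acts by isometries through a group of bounded order. Taking traces and components, we get elements of length $h^{O(1)}$ spanning $\Hom_\Q(A,A')\otimes\Q$. The degree is a nonzero quartic form on this space, so some combination with coefficients in $\{0,\dots,4\}$ is an isogeny.

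Next, we list the positive semidefinite Riemann forms $E(\beta\,\cdot,\cdot)$ on $\Lambda$ with $\tr\beta\le h^C$. Here $\beta$ is an integral matrix, self-adjoint for $E$, with entries $h^{O(1)}$. There are polynomially many such matrices, and we must decide which are $\C$-linear. Put $t=4\beta-\tr\beta$. By the Pfaffian Cayley--Hamilton identity, $t^2$ is an integer $N$. If $t\neq0$ is $\C$-linear, it is Hermitian, so $N>0$. When $N>0$, the matrix $t$ is a symplectic similitude, and it is $\C$-linear exactly when it fixes the point $\tau\in\Half_2$. The image of $\tau$ belongs to a quotient of $A$ by a subgroup of order $h^{O(1)}$, so it is an $(h^{O(1)},O(h))$-point. Lemma~\ref{lem:gap}(2) decides the equality with polynomial precision. Semidefiniteness is then read off from the eigenvalues of $\beta$.

For each definite form $E'=E(\beta\,\cdot,\cdot)$ in the list, enumerate the lattices $L$ between $\Lambda$ and $\beta^{-1}\Lambda$ on which $E'$ is unimodular. The surface $(\C^2/L,E')$ is a polarized product exactly when $E'$ is the sum of two listed forms of rank $2$ that are integral on $L$; their kernels give the decomposition. The set of all these pairs $(L,E')$ is Galois-stable and has $h^{O(1)}$ elements. By Lemma~\ref{lem:eq}, the scaled coordinates are thus algebraic integers of degree $h^{O(1)}$, all of whose conjugates are $e^{O(h)}$. Liouville's inequality decides with polynomial precision which of them lie in $\Z$. By Section~\ref{sec:eq}, the pairs with rational coordinates give equations for exactly the members of the isogeny class.

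Finally we remove repetitions. An isomorphism test for two equations amounts to factoring polynomials of bounded degree over number fields of bounded degree, which takes polynomial time \cite{Len}.
\end{proof}

\begin{remark}
The optimal statement would be a running time $h^{1+o(1)}$ for every input, and we do not prove it. The exponent $3$ arises only for curves that have no generic prime below $h^3$. GRH rules these out for large $h$. Even then, our method tries about $\ell$ real kernels for each relevant prime $\ell$, and it is not known that these primes are $h^{o(1)}$.
\end{remark}

\end{document}
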